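\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}
\newcommand{\mI}{\mathcal I}
\newcommand{\mK}{\mathcal K}
\newcommand{\mM}{\mathcal M}
\newcommand{\mW}{\mathcal W}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\mathsf k}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

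\begin{document}

\title[Testing bi-parameter bilinear multipliers on chirps]{Testing on chirps: a H\"ormander type theorem for bi-parameter bilinear Hilbert transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muscalu, Pipher, Tao and Thiele showed that the double bilinear Hilbert transform is unbounded by testing it on the chirp $e^{ixy}$. We prove that, up to a double logarithm, chirps are the only obstruction. Let $m$ satisfy the bi-parameter H\"ormander condition of order $s>1/2$ and be supported where $2^{-N}\le|\xi|,|\eta|\le 2^N$. The bilinear operator with symbol $m(\xi_1-\xi_2,\eta_1-\eta_2)$ can have norm of order $N$. In the local $L^2$ range we bound this norm by a power of $\log N$ times the sum of the H\"ormander norm and the norm of the operator on chirps. In particular, the growth is polylogarithmic in $N$ for every odd $m$. The main tool is a decomposition of an arbitrary bounded integrable function into chirps, valid on all dyadic rectangles at once.
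\end{abstract}

\maketitle

\section{Introduction}

Let $m\in L^\infty(\R^2)$. Fix a smooth even function $\vartheta$ supported in $\{1/2\le|\xi|\le2\}$ with $\sum_j\vartheta(2^j\xi)=1$ for $\xi\neq0$. The linear operator with multiplier $m$ is bounded on $L^p(\R^2)$, $1<p<\infty$, under the bi-parameter H\"ormander condition
\begin{equation}\label{Hcond}
\mA_s[m]:=\sup_{j,k\in\Zz}\big\|m(2^{-j}\xi,2^{-k}\eta)\vartheta(\xi)\vartheta(\eta)\big\|_{L^2_{s,s}}<\infty,\qquad s>1/2,
\end{equation}
where $L^2_{s,s}$ is the product Sobolev space; see Carbery and Seeger \cite{CS}.

A bilinear symbol $\sigma(\xi_1,\xi_2;\eta_1,\eta_2)$ may be singular, in each of the planes $(\xi_1,\xi_2)$ and $(\eta_1,\eta_2)$, either at the origin or along a line. The case of two point singularities was treated by Muscalu, Pipher, Tao and Thiele \cite{MPTT}, and with limited smoothness by Chen and Lu \cite{CL}. The optimal smoothness was found by Chen, He, Lu, Park and Zhang, whose paper is our starting point. Their result contains the following.

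\begin{thmA}[\cite{CHLPZ}]
Let $1<p,q<\infty$, $\frac1r=\frac1p+\frac1q$ and $s>\max\{1,\frac1r-\frac12\}$. If the bi-parameter dyadic dilates of $\sigma$, localized to a product of two annuli, are uniformly in $L^2_{s,s}(\R^2\times\R^2)$, then the bilinear operator with symbol $\sigma$ maps $L^p\times L^q$ to $L^r$.
\end{thmA}

In one parameter, a singular line leads to the bilinear Hilbert transform of Lacey and Thiele \cite{LT}. General symbols are covered in \cite{MTT}, and H\"ormander conditions in \cite{BD}. A line in one parameter and a point in the other is still a tractable situation, by work of Silva \cite{Si} and of Benea and Muscalu \cite{BM}.

\medskip

This paper concerns the remaining case, a line in both parameters. Write $z=(x,y)$, $w=(t,u)$, $\zeta=(\xi,\eta)$ and $e(t)=e^{2\pi it}$. If $m=\wh K$, let
\begin{align*}
T_m(f,g)(z)&:=\int_{\R^2}f(z-w)g(z+w)K(w)\,dw\\
&\phantom{:}=\iint m(\zeta_1-\zeta_2)\wh f(\zeta_1)\wh g(\zeta_2)e\big((\zeta_1+\zeta_2)\cdot z\big)\,d\zeta_1d\zeta_2 .
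\end{align*}
For one-parameter Calder\'on--Zygmund kernels $K$ this operator is bounded; see Demeter and Thiele \cite{DT}. For product kernels it need not be.

\begin{thmB}[{\cite[Theorem 7.1]{MPTT}}]
If $m=\sgn(\xi)\sgn(\eta)$, then $T_m$ satisfies no $L^p$ estimates.
\end{thmB}

The counterexample is $f=g=e^{ixy}$, the function which C.~Fefferman \cite{F} used for the divergence of double Fourier series. Dai and Lu asked what must be assumed about the symbol in order to exclude such examples and recover boundedness. They gave a sufficient condition in terms of decay, which for the operators $T_m$ reads as follows.

\begin{thmC}[\cite{DL}]
Suppose that for some $\varepsilon>0$ and sufficiently many $a,b$,
$$|\partial_\xi^a\partial_\eta^bm(\xi,\eta)|\lesssim|\xi|^{-a}|\eta|^{-b}\big(1+|\log|\xi||\big)^{-1-\varepsilon}.$$
Then $T_m$ maps $L^p\times L^q$ to $L^r$ for $1<p,q\le\infty$, $\frac1r=\frac1p+\frac1q$, $\frac23<r<\infty$.
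\end{thmC}

The decay in Theorem C makes the scales of one parameter absolutely summable. For a smooth symbol with $N$ dyadic scales in each variable and no decay, summing in this way gives the bound $O(N)$, and the example in Theorem B attains it. As far as we know, no better bound was available under a general hypothesis of cancellation.

\medskip

We show that cancellation on the counterexample itself is enough. For $K\in L^1$ let
$$\mC[m]:=\sup_{\lambda\in\R,\ \zeta\in\R^2}\Big|\int_{\R^2}K(w)\,e(\lambda tu+\zeta\cdot w)\,dw\Big|.$$
This is the largest modulus of $T_m(f,g)$ when $f$ and $g$ are linear modulations of one chirp $e(\lambda xy/2)$.

\begin{theorem}\label{main}
There is an absolute constant $c_0$ with the following property. Let $2<p,q<\infty$, $1<r<2$, $\frac1r=\frac1p+\frac1q$, $s>\frac12$ and $N\ge2$. If $m$ satisfies \eqref{Hcond} and is supported in $\{2^{-N}\le|\xi|,|\eta|\le2^N\}$, then
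\begin{equation}\label{mainest}
\mC[m]\le\|T_m\|_{L^p\times L^q\to L^r}\le C_{p,q,s}(\log N)^{c_0}\big(\mC[m]+\mA_s[m]\big).
\end{equation}
\end{theorem}

This is a theorem of $T(1)$ type, with chirps in place of the constant function. It requires no more smoothness than the linear theorem. In terms of the ratio $\rho=4^N$ of the largest to the smallest frequency, the loss is a power of $\log\log\rho$, while the norm may be as large as $\log\rho$.

For symbols without support restriction, put $m_{jk}=m\,\vartheta(2^j\xi)\vartheta(2^k\eta)$ and $m^{(N)}=\sum_{|j|,|k|\le N}m_{jk}$.

\begin{theorem}\label{second}
Let $p,q,r,s$ be as in Theorem \ref{main}, and let $m$ satisfy \eqref{Hcond}. Assume one of the following:
\begin{enumerate}[(a)]
\item $\sup_N\mC[m^{(N)}]<\infty$;
\item $m$ is odd, that is, $m(-\zeta)=-m(\zeta)$;
\item $m=|\xi|^{ia}|\eta|^{ib}$ with real $a\ne b$.
\end{enumerate}
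Then $\|T_{m^{(N)}}\|_{L^p\times L^q\to L^r}\lesssim(\log N)^{c_0}$ for $N\ge2$. Moreover $T_{\wt m}$ is bounded from $L^p\times L^q$ to $L^r$, where
$$\wt m=\sum_{j,k\in\Zz}\frac{m_{jk}}{\log^{c_0+1}(2+\max\{|j|,|k|\})}.$$
\end{theorem}

Condition (a) is necessary for the truncations to be uniformly bounded. Under it, doubly logarithmic decay in the two frequencies suffices, and the scales are not absolutely summable in either parameter.

We do not know whether the factor $(\log N)^{c_0}$ in \eqref{mainest} can be removed, so we do not obtain an exact criterion for boundedness. We also make no claim outside the local $L^2$ range.

\medskip

The difficulty is that wave packets on rectangles of different eccentricities are not orthogonal. The chirp $e(\lambda xy)$ looks like a plane wave on every rectangle of area at most $1/|\lambda|$, so it correlates with packets of every shape. The main new ingredient, Proposition \ref{decomp}, says that chirps account for all such correlations. It writes a function, on all dyadic rectangles at once, as a sum of chirps plus a remainder with small Fourier coefficients, and the total energy of the chirps is only polylogarithmic in $N$. Given this, we sum by parts along the hyperbola $2^j2^k|\lambda|\approx1$ near each chirp, which is where $\mC[m]$ enters. Everything that remains is handled by one-dimensional Bessel inequalities.

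Several ideas are borrowed. Applying the Balog--Szemer\'edi and Freiman theorems to a graph of frequencies is due to Gowers \cite{Go}, and we need the bounds of Sanders \cite{Sa}. Tao \cite{Ta} used additive combinatorics to obtain cancellation for truncated multilinear Hilbert transforms in one parameter. We group scales as in the Rademacher--Menshov theorem, a device familiar from Bourgain's multi-frequency estimates \cite{Bo}. The choice of a ``heavy'' index is modelled on the heavy path decomposition of a tree \cite{ST}. The last step of the proof parallels the use of hybrid maximal and square functions in \cite{MPTT,CHLPZ}.

\medskip

Section \ref{prelim} collects one-dimensional tools and the form of Freiman's theorem that we use. Section \ref{chirpsec} proves the chirp decomposition. Section \ref{reduction} reduces the upper bound to Proposition \ref{cells}, which is proved in Section \ref{proofcells}. Section \ref{last} contains the lower bound, the proofs of the two theorems, and further examples.

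\medskip

{\bf Notation.} We write $A\lesssim B$ if $A\le CB$ with $C$ depending at most on $p,q,s$. Exponents written $O(1)$ are absolute. Rectangles have sides parallel to the axes, and $cR$ is the concentric dilate of $R$. The average over $E$ is $\avg_E$. The Hardy--Littlewood and strong maximal operators are $M$ and $\mM$. The \emph{overlap} of a family of sets is the largest number of them with a common point. Finally, $\|\zeta\|_{j,k}=\max\{2^j|\xi|,2^k|\eta|\}$.

\section{Preliminaries: Bessel inequalities and Freiman's theorem}\label{prelim}

Let $Z=2^L$ be large. We write $Z^{-\infty}$ for a quantity that is $O_A(Z^{-A})$ for every $A$. Fix an even function $\psi\ge0$ supported in $[-1,1]$ with $\sum_{n\in\Zz}\psi(\cdot-n)=1$, such that $\check\psi$ and each of its derivatives are $O(\exp(-|t|^{1/2}))$. A suitable Gevrey function has these properties.

For $\omega=[c-l,c+l]$ let $\Delta_\omega$ be the operator with multiplier $\psi((\xi-c)/l)$. For a box $B=\omega\times\upsilon$ let $\Delta_B=\Delta_\omega\otimes\Delta_\upsilon$, and let $c_B$ be the center of $B$. The kernel of $\Delta_\omega$ gains a factor $Z^{-\infty}$ at distances $\gtrsim L^4/|\omega|$.

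\begin{lemma}\label{ptBessel}
If the intervals $\omega$ have length $2l$ and bounded overlap, then $\sum_\omega|\Delta_\omega g|^2\lesssim\varpi_l*|g|^2$, where $\varpi_l(t)=l\exp(-|lt|^{1/2})$.
\end{lemma}

\begin{proof}
With $G(t)=g(x-t)\,l\check\psi(lt)$ we have $\Delta_\omega g(x)=\check G(c)$. Sum the inequalities $|\check G(c)|^2\lesssim\int_\omega(l^{-1}|\check G|^2+l|\check G'|^2)$ and use Plancherel's theorem.
\end{proof}

\begin{lemma}\label{Bessel}
Consider finitely many pairs of intervals $(I,\omega)$ with $L^4\le|I||\omega|\le Z^{O(1)}$ and $\sum1_I\le Z^{O(1)}$. If the rectangles $2I\times\omega$ have overlap at most $D$, then
$$\sum\|\Delta_\omega g\|_{L^2(I)}^2\lesssim D^2\|g\|_2^2.$$
\end{lemma}

\begin{proof}
By a theorem of Asplund and Gr\"unbaum \cite{AG}, a finite family of rectangles with overlap $D$ splits into at most $4D^2$ disjoint families. So we may assume that the rectangles are disjoint.

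We argue by duality. For each pair $\pi=(I,\omega)$ let $g_\pi$ be supported in $I$, and put $G_\pi=|I|^{-1/2}\|g_\pi\|_2(M1_I)^2$. Then $|\Delta_\omega g_\pi|\le Z^{O(1)}G_\pi$ everywhere, and $|\Delta_\omega g_\pi|\le Z^{-\infty}G_\pi$ outside $2I$. For two different pairs, either the intervals $\omega$ or the intervals $2I$ are disjoint. Hence
$$\Big\|\sum\Delta_\omega g_\pi\Big\|_2^2\lesssim\sum\|g_\pi\|_2^2+Z^{-\infty}\Big\|\sum G_\pi\Big\|_2^2 .$$
The Fefferman--Stein inequality and the bound on $\sum 1_I$ give $\|\sum G_\pi\|_2^2\le Z^{O(1)}\sum\|g_\pi\|_2^2$.
\end{proof}

For a dyadic interval or rectangle we write $I^*=21I$ and $R^*=21R$. The dyadic intervals split into $21$ \emph{classes}, in each of which the intervals $I^*$ are nested or disjoint: classify $I^*=2^j[n,n+21)$ by the residue of $2^jn$ modulo $21$.

A \emph{tri-tile} is a quadruple $(I,\omega_0,\omega_1,\omega_2)$. Here $I$ is dyadic, and the $\omega_\nu$ have a common length $|\omega|$, centers in $\frac12|\omega|\Zz$, and mutual distances between $100|\omega|$ and $10^5|\omega|$.

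\begin{lemma}\label{heavy1D}
Consider a finite set of tri-tiles $\pi$ with the same value of $|I||\omega|$, with all $I$ in one class, and with $\sum1_{I^*}\le Z^{O(1)}$. One can choose indices $h(\pi)\in\{0,1,2\}$ so that, for each $\nu$, the rectangles $I^*\times\omega_\nu$ with $h(\pi)\ne\nu$ have overlap $O(L)$.
\end{lemma}

\begin{proof}
Let $n_\nu(\pi)$ count the tri-tiles $\pi'$ with $I'^*\supseteq I^*$ and $\omega_0'\subset10\omega_\nu$. Put $n(\pi)=\sum_\nu n_\nu(\pi)$, so that $1\le n(\pi)\le Z^{O(1)}$. Let $h(\pi)$ maximize $n_\nu(\pi)$.

Suppose that $I^*\times\omega_\nu$ meets $I'^*\times\omega'_\nu$, that $h(\pi)\ne\nu$, and that $|\omega'|\le10^{-7}|\omega|$. Then $I^*\subset I'^*$, and the disjoint intervals $10\omega_0',10\omega_1',10\omega_2'$ lie in $10\omega_\nu$. Therefore $n(\pi')\le n_\nu(\pi)\le n(\pi)/2$. So $O(L)$ scales occur over a given point, and each contributes $O(1)$ rectangles.
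\end{proof}

For a finite set $A\subset\Zz^2$ let $\mathsf E(A)$ be the number of solutions of $a_1+a_2=a_3+a_4$ in $A$.

\begin{lemma}\label{Freiman}
Suppose that $\mathsf E(A)\ge D^{-1}(\#A)^3$, where $D\ge3$. Then there are $d\lesssim\log^7D$, a homomorphism $\phi:\Zz^d\to\Zz^2$ and a box $\mD\subset\R^d$ centered at $0$ such that $G=\phi(\mD\cap\Zz^d)$ satisfies $\#(G+G+G)\le D^{O(1)}\#A$, and some translate of $G$ contains at least $\exp(-O(\log^7D))\#A$ points of $A$.
\end{lemma}

\begin{proof}
The Balog--Szemer\'edi--Gowers theorem \cite{Go,TV} gives $A_0\subset A$ with $\#A_0\ge D^{-O(1)}\#A$ and $\#(A_0+A_0)\le D^{O(1)}\#A_0$. By \cite[Theorem 1.1]{Sa}, the set $2A_0-2A_0$ contains a symmetric progression $G$ of dimension $O(\log^6D)$ with at least $\exp(-O(\log^7D))\#A_0$ elements. The Pl\"unnecke--Ruzsa inequalities \cite{TV} bound the sizes of $A_0+G$ and $G+G+G$ by $D^{O(1)}\#A_0$. By averaging, some translate of $G$ contains at least $\#A_0\,\#G/\#(A_0+G)$ points of $A_0$.
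\end{proof}

Fix $s>1/2$ and $0<\delta<\min\{s-\frac12,1\}$. We call a function $\kappa$ on $\R^2$ \emph{normalized} if $\wh\kappa$ is supported in $\{1/2\le|\xi|,|\eta|\le2\}$ and $\|\wh\kappa\|_{L^2_{s,s}}\le1$. Then $\int|\kappa|(1+|t|)^\delta(1+|u|)^\delta\lesssim1$.

\begin{lemma}\label{chirpdecay}
If $\kappa$ is normalized, $\rho$ is a bounded function and $\lambda\ne0$, then
$$\Big|\int\kappa(t,u)\rho(t)e(\lambda tu)\,dt\,du\Big|\lesssim\min\{|\lambda|^\delta,|\lambda|^{-1}\}\sup_{1/2\le|\lambda t|\le2}|\rho(t)|.$$
\end{lemma}

\begin{proof}
The integral in $u$ vanishes unless $1/2\le|\lambda t|\le2$, and it is at most $a(t)=\int|\kappa(t,u)|\,du$. We have $\int a(t)(1+|t|)^\delta dt\lesssim1$. Also $a\lesssim1$, since $\wh\kappa$ has bounded support.
\end{proof}

\section{A decomposition into chirps}\label{chirpsec}

For a function $g$ on $\R^2$ put
$$U_{j,k}g(z)=\sup_\zeta\big|\avg_{z'\in R}\,g(z')e(-\zeta\cdot z')\big|,$$
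where $R$ is the dyadic $2^j\times2^k$ rectangle containing $z$. This operator is sublinear and is a contraction on every $L^p$, $p\geq1$.

Let $N$ be a power of two. A \emph{window} is a set of integers $V=(b-2^l,b]\subset[1,N]$ with $b$ divisible by $2^l$. Windows are nested or disjoint, and each integer in $[1,N]$ lies in $1+\log_2N$ of them. Every interval of integers in $[1,N]$ is a disjoint union of $O(\log N)$ windows. The letter $W=V\times V'$ denotes a product of two windows.

\begin{proposition}\label{decomp}
There is an absolute constant $C$ such that the following holds for $X\ge N\ge C$, $L\ge C\log^{14}X$ and $Z=2^L$. For every $f\in L^1(\R^2)$ with $|f|\le1$ there are functions $f_W$ with these properties.
\begin{enumerate}[(i)]
\item Each $f_{V\times V'}$ is a finite sum of chirps $c\,1_H(z)\,e(\lambda xy+\zeta\cdot z)$, where $|c|\le Z$ and $H$ is a dyadic $2^{\max V}\times2^{\max V'}$ rectangle. Summing over the chirps of all $f_W$, we have $\sum1_H\le Z$ and $\sum|H|\le Z\|f\|_1$.
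\item $\sum_W\|f_W\|_2^2\le L\|f\|_1$.
\item For $1\le j,k\le N$,
$$\Big\|U_{j,k}\Big(f-\sum_{W\ni(j,k)}f_W\Big)\Big\|_2^2\le X^{-1/2}\|f\|_1 .$$
\end{enumerate}
\end{proposition}

We use the following elementary lemma twice.

\begin{lemma}\label{nearest}
Let $\mK_1\supset\dots\supset\mK_N$ be nonempty closed convex subsets of a Hilbert space, invariant under multiplication by unimodular scalars. Let $P_jg$ be the point of $\mK_j$ nearest to $g$. Then
\begin{equation}\label{obtuse}
|\langle g-P_jg,v\rangle|\le\|g\|^2\qquad(v\in\mK_j).
\end{equation}
Moreover there are $g_V\in2\mK_{\max V}$ with $P_jg=\sum_{V\ni j}g_V$ and $\sum_V\|g_V\|^2\le(1+\log_2N)\|g\|^2$.
\end{lemma}

\begin{proof}
For $v\in\mK_j$ we have $\operatorname{Re}\langle g-P_jg,v-P_jg\rangle\le0$. Since $2\operatorname{Re}\langle g-P_jg,P_jg\rangle\le\|g\|^2$, this gives \eqref{obtuse}. It also gives
$$\|P_bg-P_ag\|^2\le\|g-P_ag\|^2-\|g-P_bg\|^2\qquad(a\ge b).$$
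Put $g_{[1,N]}=P_Ng$. For any other window put $g_V=P_{\max V}g-P_{\max\hat V}g$, where $\hat V$ is the window of twice the length containing $V$. For windows of one length the intervals $(\max V,\max\hat V]$ are disjoint, so these windows contribute at most $\|g\|^2$.
\end{proof}

Let $\mW(I,T)$ be the closure in $L^2(I)$ of the set of finite sums $\sum c_ne(\xi_nx)$ with $\sum|c_n|\le T$. Its elements are bounded by $T$. Their Fourier coefficients on $I$ have $\ell^{3/2}$ norm $O(T)$, because this is true for $Te(\xi x)$.

\begin{proof}[Proof of Proposition \ref{decomp}]
Call a function $g$ \emph{acceptable} at $(j,k)$ if $\|U_{j,k}g\|_2^2\lesssim X^{-1}\|f\|_1$. At each $(j,k)$ we discard $O(\log^3N)$ acceptable functions, which gives (iii). After a first such change, $f$ has compact support and is constant on dyadic squares of some side $\varrho\le1$. A \emph{row} is a strip $l\varrho\le y<(l+1)\varrho$, $l\in\Zz$.

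\smallskip
\emph{Step 1: few frequencies on each row.}
Fix $y$. Call a dyadic interval \emph{dense} if it is contained in a dyadic interval on which the average of $|f(\cdot,y)|$ exceeds $1/X$. The union of the dense intervals has measure at most $X\|f(\cdot,y)\|_1$. Let $\mK_b\subset L^2(\R)$ consist of the functions which, on each dyadic $I$ of length $2^b$, belong to $\mW(I,X)$ if $I$ is dense and vanish otherwise.

Apply Lemma \ref{nearest} to $f(\cdot,y)$. The nearest point is found separately on each $I$. For $|I|=2^j$ we get
$$\sup_\xi\big|\avg_I(f-P_jf)e(-\xi x)\big|^2\le X^{-1}\avg_I|f|,$$
by \eqref{obtuse} if $I$ is dense and trivially if it is not. Hence $f-\sum_{V\ni j}g_V$ is acceptable at every $(j,k)$. Also $\sum_V\|g_V\|_2^2\lesssim\log N\,\|f\|_1$.

On each dense $I$ of length $2^{\max V}$, expand $g_V$ in modes $c\,e(nx/|I|)$. Here $|c|\le2X$. Delete the modes with $|c|\le X^{-7}$. By the $\ell^{3/2}$ bound their energy is $O(X^{-2}|I|)$, so their sum is acceptable, and at most $X^{13}$ modes remain on each row. For given $V$ and $I$, let $A_I\subset\Zz^2$ be the set of $(n,l)$ such that the mode $n$ remains on row $l$. For each $V$,
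\begin{equation}\label{mass}
\sum_I\varrho|I|\,\#A_I\le X^{14}\|f\|_1 .
\end{equation}
In particular, any sum of these modes has $L^1$ norm $O(X^{15}\|f\|_1)$.

\smallskip
\emph{Step 2: removing progressions.}
Fix $V$ and $I$. Go through the dyadic intervals $J$ of lengths $2^N,2^{N-1},\dots,2$, in this order. Let $Y=|J|/\varrho$, and let $A'$ be the set of points of $A_I$ over $J$ that have not yet been removed. If $\mathsf E(A')>X^{-100}Y^2\#A'$, then $X^{-50}Y\le\#A'\le X^{13}Y$, and Lemma \ref{Freiman} applies with $D=X^{126}$. We remove the points lying in the resulting translate of $G$ and call them a \emph{piece} with \emph{top} $J$. We repeat this until
\begin{equation}\label{lowenergy}
\mathsf E(A')\le X^{-100}Y^2\#A' .
\end{equation}

Choose $\ell\approx\log^7X$ so large that $X^{100}\le e^\ell$ and that every piece whose top has $Y_0$ rows satisfies
$$d\le\ell,\qquad\#(G+G+G)\le e^\ell Y_0,\qquad\#(\text{piece})\ge e^{-\ell}Y_0 .$$
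At most $NX^{13}e^\ell\le e^{2\ell}$ tops contain a given row.

Let $j\in V$ and $|J|=2^k$, and let $g$ be the sum of the modes in the final set $A'$. Put $F(x)=\sup_\eta|\avg_{y\in J}g(x,y)e(-\eta y)|$. A trigonometric polynomial $P$ of degree $Y$ satisfies $\|P\|_\infty^4\lesssim Y\|P\|_4^4$. Expanding the fourth power and using \eqref{lowenergy}, we get
$$\avg_{I\times J}(U_{j,k}g)^4\le\avg_IF^4\lesssim X^4Y^{-3}\mathsf E(A')\le X^{-96}\#A'/Y .$$
By \eqref{mass}, the sum of these functions $g$ over $I$ and $J$ satisfies $\|U_{j,k}g\|_4^4\lesssim X^{-82}\|f\|_1$ and $\|U_{j,k}g\|_1\lesssim X^{15}\|f\|_1$. It is therefore acceptable at $(j,k)$. So at $(j,k)$ only the pieces with tops of length at least $2^k$ remain.

\smallskip
\emph{Step 3: from progressions to lines.}
Fix a piece, with data $\phi=(\phi_1,\phi_2)$ and $\mD$. Extend $\phi$ linearly to $\R^d$, and put $\epsilon=e^{-10\ell}$. For $Y=2^k/\varrho\le Y_0$ let
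$$\mD_Y=\{v\in\mD:|\phi_2v|\le Y\},\qquad E_Y=\operatorname{span}_\R(\Zz^d\cap\epsilon\mD_Y).$$
The spaces $E_Y$ increase with $Y$. So the values of $k$ split into at most $d+1$ \emph{ranges}, on each of which $E_Y=E$ is constant.

Fix a range, and let $Y_1$ be its largest $Y$. The set $S=\phi(\mD_{Y_1}\cap E)\subset\R^2$ is compact, convex and symmetric. Let $[-b,b]\times\{0\}$ be its intersection with the first axis. Let $\gamma=n_1/l_1$, where $(n_1,l_1)\in S$ has maximal second coordinate, and let $\gamma=0$ if $l_1=0$. Subtracting a multiple of $(n_1,l_1)$ shows that $|n-\gamma l|\le2b$ for $(n,l)\in S$. Put $\sigma=\epsilon b+|\gamma|$. We make two claims, for every $k$ in the range and every dyadic $J$ of length $2^k=\varrho Y$.
\begin{enumerate}[(a)]
\item Over $J$, the piece is covered by at most $(5/\epsilon)^d$ strips $|n-\gamma l-c|\le2\epsilon b$.
\item If $\sigma>0$, at most $e^{-5\ell}Y$ points of the piece lie over $J$ and have $n$ in a given interval of length $X^{50}\sigma$.
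\end{enumerate}

To prove (a), write the points over $J$ as a fixed vector plus $\phi(v)$, with $v\in\mD\cap\Zz^d$. The differences of these $v$ lie in $2\mD_{Y_1}$. Choose a maximal subset of them with differences outside $\epsilon\mD_{Y_1}$. By comparing volumes, it has at most $(5/\epsilon)^d$ elements. Every other $v$ differs from a chosen one by an element of $\Zz^d\cap\epsilon\mD_{Y_1}$, whose image lies in $\epsilon S$.

To prove (b), take a basis $v_i\in\Zz^d\cap\epsilon\mD_Y$ of $E$, and take $v'\in\mD\cap E$ with $\phi v'=(b,0)$. Rounding the coordinates of $\epsilon v'$ in this basis gives $v_0\in\Zz^d\cap(d+1)\epsilon\mD_Y$. Let $v$ be the vector among $v_0,v_1,\dots$ with the largest $|\phi_1v|$. Then $\epsilon b\le(d+1)|\phi_1v|$. If $\gamma\ne0$, then some $\phi_2v_i$ with $i\ge1$ is a nonzero integer, so $|\gamma|\le|\phi_1v|+2\epsilon b$. Hence $|\phi_1v|\ge\sigma/(7d)$.

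Let $A''$ be the set of points of the piece over $J$ with $n$ in a half-open interval of length $|\phi_1v|$. The sets $A''+i\phi(v)$, for integers $0\le i\le((d+1)\epsilon)^{-1}$, are disjoint and lie over $3J$, and $i\phi(v)\in G$. The piece contains at least $e^{-2\ell}Y_0/Y$ points whose rows are $3Y$-separated. Adding these points to the sets above produces disjoint subsets of a translate of $G+G+G$. Thus $\#A''\le(d+1)\epsilon e^{3\ell}Y$, and (b) follows.

Call the piece \emph{diffuse} at $(j,k)$ if $\sigma\ge2^{-j}|I|$. Let $g$ be the sum of the modes of all diffuse pieces of $A_I$, and test $g$ against $e(\zeta\cdot z)$ on a $2^j\times2^k$ rectangle. By (b), the modes with $|n/|I|-\xi|\le\frac12X^{50}2^{-j}$ contribute $O(Xe^{-3\ell})$. The others contribute $O(X^{14}X^{-50})$, by integration in $x$. Hence $U_{j,k}g\lesssim X^{-36}$. In view of the $L^1$ bound after \eqref{mass}, the sum of the diffuse pieces is acceptable.

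For a given piece and range, the pairs $(j,k)$ with $j\in V$ at which the piece is not diffuse form a product of two intervals. Split it into $O(\log^2N)$ products of windows, and attach the piece to each of them. Let $g_W$ be the sum of the modes of all pieces attached to $W$, over all $V$ and $I$. Up to acceptable errors, $f=\sum_{W\ni(j,k)}g_W$ at $(j,k)$. The modes belonging to one $V$ are orthogonal, and $O(\log N)$ windows $V$ contribute to one $W$. Therefore
\begin{equation}\label{gWenergy}
\sum_W\|g_W\|_2^2\lesssim\ell\log^4N\,\|f\|_1 .
\end{equation}

Let $W=V_1\times V_2$, and let $H=I_1\times J_1$ be a dyadic $2^{\max V_1}\times2^{\max V_2}$ rectangle on which $g_W$ is not zero. By \eqref{mass} and the lower bound for the size of a piece, these rectangles have total measure at most $e^{2\ell}\|f\|_1$. By (a), and since $\sigma|I_1|<|I|$, the frequency $n/|I|$ of each mode on $H$ is within $2/|I_1|$ of one of at most $e^{12\ell^2}$ affine functions of $y$.

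Add to these functions their translates by multiples of $e^{-4\ell}/|I_1|$ of size at most $3/|I_1|$. Then replace each frequency by the nearest one, keeping the phase at the center $x_0$ of $I_1$. This changes $g_W$ by $O(e^{-3\ell})$ on $H$, which is acceptable and preserves \eqref{gWenergy}. We now have, on $H$,
\begin{equation}\label{lines}
g_W(x,y)=\sum_{a=1}^ne\big((x-x_0)\xi_a(y)\big)v_a(y),
\end{equation}
with $\xi_a$ affine, $n\le e^{13\ell^2}$ and $\sum_a|v_a(y)|\le X^{15}$.

\smallskip
\emph{Step 4: the vertical frequencies.}
Let $\Gamma(y)$ be $\epsilon$ times the identity plus the Gram matrix of the functions $e((x-x_0)\xi_a(y))$ with respect to $\avg_{I_1}$. Give $L^2(J_1;\mathbb C^n)$ the squared norm $|I_1|\int\langle\Gamma v,v\rangle dy$. This dominates the squared $L^2(H)$ norm of the function built from $v$ as in \eqref{lines}. For our $v$, the excess is at most $\epsilon X^{30}|H|$.

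Put $T=ne^{3\ell}$. For $b\in V_2$ let $\mK_b$ consist of the functions $\Gamma^{-1}v'$ such that every component of $v'$ is in $\mW(J,T)$ on every dyadic $J\subset J_1$ of length $2^b$. Apply Lemma \ref{nearest} with $V_2$ in place of $[1,N]$. By \eqref{obtuse} on an interval $J$ of length $2^k$,
$$\sup_\eta\big|\avg_J(v-P_kv)_a\,e(-\eta y)\big|\le2X^{30}/T .$$
For fixed $x$ the phases in \eqref{lines} are affine in $y$. So the function $g$ built from $v-P_kv$ satisfies $U_{j,k}g\le e^{-2\ell}$ on $H$, and the sum over $H$ is acceptable. What remains is a sum of terms $v_{V'}$ over the windows with $k\in V'\subset V_2$.

On a dyadic $J$ of length $2^{\max V'}$ we have $v_{V'}=\Gamma^{-1}v'$, with $v'\in\mW(J,2T)^n$. The entries of the Gram matrix are of the form $\sin\theta/\theta$ with $\theta$ affine in $y$. Since this function of $\theta$ and its derivative are in $L^2(\R)$, and $\|\Gamma^{-1}\|\le1/\epsilon$, we get
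$$\avg_{y\in J}\big\|\Gamma^{-1}(y+t|J|)-\Gamma^{-1}(y)\big\|^2\lesssim\epsilon^{-4}n^2|t| .$$
Hence the Fourier series of $\Gamma^{-1}$ on $J$ converges in mean square at a polynomial rate. Replace $\Gamma^{-1}$ by a partial sum. Then delete the small Fourier coefficients of $v'$, using the $\ell^{3/2}$ bound. In this way $v_{V'}$ is approximated, within $\epsilon/n$ in quadratic mean on $J$, by a trigonometric polynomial with $(n/\epsilon)^{O(1)}$ terms and with coefficients of size at most $(n/\epsilon)^{O(1)}$. The error is acceptable.

Substituted in \eqref{lines}, each term becomes a chirp on $I_1\times J$. Let $f_{V_1\times V'}$ be the sum of all these chirps, over all $V_2\supset V'$. Then (i) holds for $Z\ge e^{O(\ell^2)}$. By \eqref{gWenergy} and Lemma \ref{nearest}, $\sum_W\|f_W\|_2^2\lesssim\ell\log^6N\,\|f\|_1$, which gives (ii).
\end{proof}

\section{The main reduction}\label{reduction}

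Both theorems will follow from the next statement.

\begin{proposition}\label{kernelprop}
Let $K=\sum_{|j|,|k|\le N}K_{jk}$, where $K_{jk}(t,u)=2^{-j-k}\kappa_{jk}(2^{-j}t,2^{-k}u)$ and each $\kappa_{jk}$ is normalized. Put
$$\Theta=\sup_{\lambda\in\R,\ l\in\Zz}\Big|\sum_{j\le l}\sum_k\int K_{jk}(w)e(\lambda tu)\,dw\Big| .$$
For $p,q,r$ as in Theorem \ref{main} we have $\|T_{\wh K}\|_{L^p\times L^q\to L^r}\lesssim(\log N)^{c_0}(1+\Theta)$.
\end{proposition}

After a dilation and a change of $N$ by a bounded factor, we may assume that $N$ is a power of two and that $N/2<j,k\le N$. Since $\|K\|_1\lesssim N^2$, we may assume that $N$ is large. Note that $\Theta\lesssim N^2$. For a kernel $\kk$ write
$$\Lambda_\kk(g_0,g_1,g_2)=\iint g_1(z)\,g_0(z+w)\,g_2(z+2w)\,\kk(w)\,dw\,dz ,$$
so that $\Lambda_K(g_0,g_1,g_2)=\int g_0\,T_{\wh K}(g_1,g_2)$.

\subsection{Restricted type}
Let $(p_0,p_1,p_2)=(r',p,q)$. These exponents lie in $(2,\infty)$; let $p^*$ be the largest. The admissible triples form an open set. By multilinear interpolation \cite{MTT,Th}, it suffices to prove
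\begin{equation}\label{restricted}
|\Lambda_K(f_0,f_1,f_2)|\lesssim(\log N)^{c_0}(1+\Theta)\prod_\nu|E_\nu|^{1/p_\nu}\qquad\text{for }|f_\nu|\le1_{E_\nu}.
\end{equation}
Let $E_{\nu^*}$ be the largest of the three sets, and let $\mu$ be its measure. If some $|E_\nu|\le N^{-2p^*}\mu$, then \eqref{restricted} follows from $|\Lambda_K|\lesssim N^2\min|E_\nu|$. So we assume the contrary.

Put $\beta_\nu=C\log N\,|E_\nu|/\mu$ with $C$ large. By the $L\log L$ inequality for $\mM$, the set
$$E'=\{z\in E_{\nu^*}:\mM1_{E_\nu}(z)\le\beta_\nu\text{ for }\nu=0,1,2\}$$
has measure at least $\mu/2$. We shall prove that, if $f_{\nu^*}$ vanishes outside $E'$, then
\begin{equation}\label{goal}
|\Lambda_K(f_0,f_1,f_2)|\lesssim(\log N)^{c_0}(1+\Theta)\,\mE,\qquad\mE:=\big(|E_0||E_1||E_2|/\mu\big)^{1/2}.
\end{equation}
This suffices. Indeed $\mE\le\prod|E_\nu|^{1/p_\nu}$, so the best restricted type constant $C_*$, which is finite, satisfies $C_*\le O((\log N)^{c_0}(1+\Theta))+2^{-1/p^*}C_*$.

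Let $\tau=N^{-2p^*-10}$. A term of size $O(N^{10}\tau\mu)$ is $O(\mE)$ and will be called \emph{negligible}. Apply Proposition \ref{decomp} with $X=\tau^{-10}$ to each $f_\nu$, obtaining functions $f_{\nu,W}$. Choose the integer $L\approx\log^{14}N$ so that the chirps of all three functions together satisfy $\sum1_H\le Z$ and $\sum|H|\le Z\mu$.

Put $(\alpha_0,\alpha_1,\alpha_2)=(-2,1,1)$. We write a chirp $a$ of $f_{\nu,W}$ as $c\,1_{H_a}e(\alpha_\nu\varphi_a)$, where $\varphi_a$ is $\lambda_axy$ plus a linear function. Its \emph{slope} is $\lambda_a$, its support is $H_a=I_a\times J_a$, and its \emph{frequency} at $z$ is
$$\zeta_a(z)=(\xi_a(y),\eta_a(x))=\nabla\varphi_a(z).$$
For $\lambda\in\R$ put $f_\nu^\lambda=f_\nu\,e(-\alpha_\nu\lambda xy)$ and $\zeta_a^\lambda(z)=\zeta_a(z)-\lambda(y,x)$. A direct computation gives
\begin{equation}\label{conj}
\Lambda_\kk(f_0,f_1,f_2)=\Lambda_{\kk\,e(2\lambda tu)}(f_0^\lambda,f_1^\lambda,f_2^\lambda).
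\end{equation}

Finally, let $\Phi=\check\psi\otimes\check\psi$, so that $\Phi(0)=\int\Phi=1$. We multiply each $\kappa_{jk}$ by $\Phi(Z^{-1/2}w)$. This changes $\kappa_{jk}$ by $O(Z^{-\delta/2})$ in $L^1$. Hence it changes $\Lambda_K$ negligibly, and the sums defining $\Theta$ by $O(1)$. Afterwards $\wh\kappa_{jk}$ is supported in $\{1/4\le|\xi|,|\eta|\le4\}$, and $\kappa_{jk}$ has mass $Z^{-\infty}$ outside $[-Z,Z]^2$.

\subsection{Chirps in general position}
Partition $\R\setminus\{0\}$ into \emph{bins}, according to the sign of $\lambda$ and the interval $\theta+Z^{-200}[n,n+1)$ that contains $\log_2|\lambda|$. Let $\mB\subset\R^2$ be the union of the following sets:
\begin{itemize}
\item the $H_a$ for which $\log_2|\lambda_a|$ is within $Z^{-300}$ of $\theta+Z^{-200}\Zz$;
\item the frames $(1+Z^{-10})H_a\setminus(1-Z^{-10})H_a$;
\item for each pair of chirps $a,b$, the set of points of $H_a\cap H_b$ at which
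$$|\xi_a(y)-\xi_b(y)|<Z^{-10}|\lambda_a-\lambda_b|\,|J_a\cap J_b|$$
or
$$|\eta_a(x)-\eta_b(x)|<Z^{-10}|\lambda_a-\lambda_b|\,|I_a\cap I_b|.$$
\end{itemize}
We have $\sum_{a,b}|H_a\cap H_b|\le Z^2\mu$. Averaging in $\theta$, we can therefore arrange that $|\mB|\lesssim Z^{-8}\mu$.

A chirp is \emph{long} at $(j,k)$ if $|I_a|\ge Z^{1000}2^j$ and $|J_a|\ge Z^{1000}2^k$. It is \emph{very long} if the same holds with $Z^{2000}$.

\begin{lemma}\label{generic}
Let $S$ be a $Z^{200}2^j\times Z^{200}2^k$ rectangle centered at a point outside $\mB$. Let $a,b$ be chirps that are long at $(j,k)$ and whose supports meet $S$.
\begin{enumerate}[(i)]
\item Both supports contain $S$.
\item If $2^j|\xi_a-\xi_b|\le Z^{200}$ or $2^k|\eta_a-\eta_b|\le Z^{200}$ at some point of $S$, then $|\lambda_a-\lambda_b|\le Z^{-700}2^{-j-k}$. If also $|\lambda_a|2^{j+k}\ge1/2$, then $\lambda_a$ and $\lambda_b$ are in the same bin.
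\end{enumerate}
\end{lemma}

\begin{proof}
The center of $S$ lies in $(1+Z^{-10})H_a$, hence in $(1-Z^{-10})H_a$. This gives (i). On $S$ we have $|\xi_a-\xi_b|\ge(Z^{990}-Z^{200})2^k|\lambda_a-\lambda_b|$, and similarly for $\eta$. This gives the first part of (ii). The second part holds because $H_a\not\subset\mB$.
\end{proof}

\subsection{Summation by parts along hyperbolas}
Choose one slope in each bin. From now on, sums in $\lambda$ run over these slopes. Define $k(\lambda,j)$ by $1\le|\lambda|2^{j+k(\lambda,j)}<2$.

Let $j>N/2$ and $k=k(\lambda,j)$, and suppose that $j+k\ge N-10L$. Let $R\not\subset\mB$ be a dyadic $Z^{100}2^j\times Z^{100}2^k$ rectangle. A \emph{guide} of $(\lambda,j,R)$ is a chirp $a$ that is long at $(j,k)$, has $H_a\supset R$, and has its slope in the bin of $\lambda$. We call $(\lambda,j,R)$ a \emph{block} if it has a guide. For a block we have $990L\le j,k\le N-1000L$, and
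\begin{equation}\label{blockmeasure}
\sum_{\text{blocks}}|R|\le NZ\mu .
\end{equation}

For a guide $a$, the function $\zeta_a^\lambda$ varies by $O(Z^{-100})$ on $R^*$, in the norm $\|\cdot\|_{j,k}$. Consider the at most $Z$ points $\zeta_a^\lambda(z_R)$, where $z_R$ is the center of $R$. Choose a function $0\le\chi\le1$ that equals $1$ within distance $Z^{100}$ of these points, vanishes beyond distance $2Z^{100}$, and is smooth at the scale $Z^{100}$. If $t,u$ are measured in the units $2^j,2^k$, then
\begin{equation}\label{chibounds}
\|\check\chi\|_1\lesssim Z,\qquad\int|\check\chi(w)||w|\,dw\lesssim Z^{-99}.
\end{equation}
The \emph{tube} of the block is the $3Z^{100}$-neighborhood of the same points.

\begin{lemma}\label{tubes}
Let two blocks have slopes $\lambda,\lambda'$ and rectangles $R,R'$, and let $(x,y)\in R^*\cap R'^*$. Let $\zeta,\zeta'$ lie in their tubes. If the blocks have the same $j$ and $\xi+\lambda y=\xi'+\lambda'y$, then $\lambda=\lambda'$. The same holds if they have the same $k$ and $\eta+\lambda x=\eta'+\lambda'x$.
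\end{lemma}

\begin{proof}
In the first case assume that $k\ge k'$. By Lemma \ref{generic}(i), the supports of the guides of both blocks contain $(x,y)$. All these guides are long at $(j,k')$. Apply Lemma \ref{generic}(ii) at $(j,k')$, with $S$ centered in $R'\setminus\mB$. The second case is symmetric.
\end{proof}

Put $\Pi_{\lambda,j}g=\sum_R1_R\,(\check\chi*g)$ and $\chi_{\lambda,j}(z,\zeta)=\sum_R1_R(z)\chi(\zeta)$, where the sums run over the blocks $(\lambda,j,R)$. Define
\begin{align*}
f_1^{jk}&=f_1-\sum_{\lambda:\,|k(\lambda,j)-k|\le10L}e(\lambda xy)\,\Pi_{\lambda,j}f_1^\lambda,\\
K_j^\lambda&=e(2\lambda tu)\sum_{k:\,|k-k(\lambda,j)|\le10L}K_{jk},\qquad\qquad\Theta_j^\lambda=\sum_{j'\le j}\int K_{j'}^\lambda .
\end{align*}
By Lemma \ref{chirpdecay}, the omitted values of $k$ would change $\Theta_j^\lambda$ by $O(1)$. Hence $|\Theta_j^\lambda|\lesssim1+\Theta$.

Let $\Phi_j^\lambda(t,u)=2^{-j-k}\Phi(2^{-j}t,2^{-k}u)$ with $k=k(\lambda,j)$, and put
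$$\wt K_j^\lambda=K_j^\lambda+\Theta_{j-1}^\lambda\Phi_{j-1}^\lambda-\Theta_j^\lambda\Phi_j^\lambda .$$
This kernel has integral zero. By \eqref{conj} and summation by parts in $j$,
\begin{align}
\Lambda_K(f_0,f_1,f_2)&=\sum_{j,k}\Lambda_{K_{jk}}(f_0,f_1^{jk},f_2)\tag{I}\\
&\quad+\sum_{\lambda,j}\Lambda_{\wt K_j^\lambda}\big(f_0^\lambda,\Pi_{\lambda,j}f_1^\lambda,f_2^\lambda\big)\tag{II}\\
&\quad+\sum_{\lambda,j}\Theta_j^\lambda\,\Lambda_{\Phi_j^\lambda}\big(f_0^\lambda,(\Pi_{\lambda,j}-\Pi_{\lambda,j+1})f_1^\lambda,f_2^\lambda\big).\tag{III}
\end{align}

We decompose the kernels in (II) further. Let $\psi_0=\psi(\cdot-1)+\psi+\psi(\cdot+1)$, and let $\Psi_i$ have Fourier transform $\psi_0(2^{j+i}\xi)\psi_0(2^{k+i}\eta)$. In the units $2^j,2^k$, the first moment of $|\wt K_j^\lambda|$ and the $L^1$ norm of $\nabla\wt K_j^\lambda$ are $O(Z^{12})$. Since the integral is zero,
$$\Big\|\wt K_j^\lambda-\sum_{|i|\le30L}\wt K_j^\lambda*(\Psi_{i-1}-\Psi_i)\Big\|_1\lesssim Z^{-18}.$$
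This error is negligible, by \eqref{blockmeasure} and \eqref{chibounds}. Each $\Psi_{i-1}-\Psi_i$ is a sum of two tensor products with spectra in $\{\|\zeta\|_{j+i,k+i}\le4\}$. We have $2^{j+i}|\xi|\ge1$ on the spectrum of the first, and $2^{k+i}|\eta|\ge1$ on that of the second.

\subsection{Cells}
A \emph{$(j,k)$-box} is a box with half-sides $2^{-j-12},2^{-k-12}$ and center in $2^{-j-12}\Zz\times2^{-k-12}\Zz$. We expand the three functions in each form above as $g_\nu=\sum_{B_\nu}\Delta_{\alpha_\nu B_\nu}g_\nu$, where $B_\nu=\omega_\nu\times\upsilon_\nu$. We use $(j,k)$-boxes in (I) and (III), and $(j+i,k+i)$-boxes in (II).

Frequencies $\alpha_\nu\zeta_\nu$ interact in $\Lambda_\kk$ only if $\zeta_0=(\zeta_1+\zeta_2)/2$ and $\zeta_1-\zeta_2\in\operatorname{supp}\wh\kk$. Hence the three boxes are within $10^5$ side lengths of each other. In (I), the $\omega_\nu$ are at least $100|\omega|$ apart, and the $\upsilon_\nu$ are at least $100|\upsilon|$ apart. We say that the boxes are \emph{horizontally} and \emph{vertically separated}. In (II), they are separated in at least one direction.

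The operators $\Pi_{\lambda,j}$ can now be replaced by their symbols.

\begin{lemma}\label{freeze}
Fix a block. Let $\|\phi\|_1\lesssim1$, and suppose that in the units of the block the first moment of $|\phi|$ and $\|\nabla\phi\|_1$ are $O(Z^{31})$. Put $A_\zeta g(z)=\int g(z-w)e(\zeta\cdot w)\phi(w)\,dw$. If $|g|\le1$, then
$$\Big\|\sup_\zeta\big|A_\zeta\big(1_R(\check\chi*g)\big)-1_R\,\chi(\zeta)A_\zeta g\big|\Big\|_1\lesssim Z^{-68}|R| .$$
\end{lemma}

\begin{proof}
Moving $1_R$ outside $A_\zeta$ costs at most $\|\check\chi\|_1\int|\phi(w)||1_R(z-w)-1_R(z)|\,dw$. The integral of this in $z$ is $O(Z\cdot Z^{31}Z^{-100}|R|)$. Next, $A_\zeta(\check\chi*g)$ is obtained from $A_\zeta g$ on replacing $\phi$ by $\int\check\chi(w')e(-\zeta\cdot w')\phi(\cdot-w')\,dw'$. By \eqref{chibounds}, this differs from $\chi(\zeta)\phi$ by $O(Z^{31}Z^{-99})$ in $L^1$.
\end{proof}

In (II) and (III) we apply the lemma with $\zeta=c_{B_1}$. In (I) we take $\zeta=c_{B_1}-\lambda(y,x)$, and $\phi$ includes the factor $e(\lambda tu)$. The other two functions satisfy $\sum_B|\Delta_{\alpha_\nu B}f_\nu^\lambda|^2\lesssim1$, by Lemma \ref{ptBessel}. So, by \eqref{blockmeasure}, all errors are negligible.

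Thus the factor involving $f_1$ becomes $\Delta_{B_1}f_1$ in (I), and $\Delta_{B_1}f_1^\lambda$ in (II) and (III), multiplied by a coefficient. The three coefficients are
\begin{equation}\label{coeffs}
\begin{gathered}
1-\sum_{\lambda:\,|k(\lambda,j)-k|\le10L}\chi_{\lambda,j}\big(z,c_{B_1}-\lambda(y,x)\big),\\
\chi_{\lambda,j}(z,c_{B_1}),\qquad\chi_{\lambda,j}(z,c_{B_1})-\chi_{\lambda,j+1}(z,c_{B_1}).
\end{gathered}
\end{equation}
By Lemma \ref{tubes}, at most one term of the sum is nonzero, so all three are at most $1$ in modulus. At most $Z$ slopes occur over any point. Hence the points $z\in\mB$ contribute $O(N^4Z|\mB|)$ to (I) and (III), which is negligible.

A \emph{cell} $P$ consists of a slope $\lambda$, a dyadic rectangle $R=I\times J\not\subset\mB$, a triple of boxes as above, and a \emph{scale} $(j_P,k_P)\in[1,N]^2$. We consider the following $O(L^2)$ families $\PP$ of cells.
\begin{itemize}
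\item \emph{Type I.} Fix powers of two $D_1,D_2\in[L^5,2Z]$. Here $\lambda=0$, the boxes come from the term $(j,k)$ of (I), $R$ has sides $D_12^j,D_22^k$, and the scale is $(j,k)$. The first coefficient in \eqref{coeffs} is nonzero somewhere on $R$.
\item \emph{Type II.} Fix $i$ and a direction of separation. Here $(\lambda,j,R)$ is a block with $\chi(c_{B_1})\ne0$. The scale is $(j+i',k+i')$, where $i'=\min\{i,0\}$.
\item \emph{Type III.} Fix $j'-j\in\{0,1\}$. Here $(\lambda,j',R)$ is a block with $\chi(c_{B_1})\ne0$, and the scale is $(j,k(\lambda,j))$. The third coefficient in \eqref{coeffs} is nonzero somewhere on $R\setminus\mB$.
\end{itemize}

A \emph{bump} on a rectangle $Q$ centered at $0$, with dyadic side lengths, is a function $\kk\ge0$ supported in $Q$ with $\|\kk\|_2\le|Q|^{-1/2}$. For a cell $P$ put $\Delta_{P,\nu}g=\Delta_{\alpha_\nu B_\nu}(g\,e(-\alpha_\nu\lambda xy))$ and
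$$\mI(P)=\sup_\kk\Lambda_\kk\big(|\Delta_{P,0}f_0|,\ 1_R|\Delta_{P,1}f_1|,\ |\Delta_{P,2}f_2|\big).$$
For type I, the supremum is over bumps on the rectangle $Q$ with the same sides as $R$. For types II and III, we allow all $Q$ with sides at least $L^4/|\omega|,L^4/|\upsilon|$ and at most $|I|,|J|$. In every case only values on $3R$ enter.

Since $s>1/2$, the function $|K_{jk}|$ is at most $O(L^5)$ times a sum of bumps, one for each pair $(D_1,D_2)$, plus a tail of mass $Z^{-\infty}$. Up to similar tails, the moduli of $\Phi_j^\lambda$ and of the two parts of $\Psi_{i-1}-\Psi_i$ are at most $O(L^{10})$ times a normalized indicator $1_{Q'}/|Q'|$. Here the sides of $Q'$ are about $L^5$ times the scales of the kernel. The convolution of a bump on $Q$ with $1_{Q'}/|Q'|$ is a bounded multiple of a bump on a rectangle comparable to $Q+Q'$. Altogether,
\begin{equation}\label{reduced}
|\Lambda_K(f_0,f_1,f_2)|\lesssim L^{O(1)}(1+\Theta)\max_\PP\sum_{P\in\PP}\mI(P)+\mE .
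\end{equation}

\begin{proposition}\label{cells}
For each of the families $\PP$ above, $\sum_{P\in\PP}\mI(P)\lesssim L^{O(1)}\mE$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{kernelprop}]
Since $L\approx\log^{14}N$, Proposition \ref{cells} and \eqref{reduced} give \eqref{goal}.
\end{proof}

\section{Proof of Proposition \ref{cells}}\label{proofcells}

Fix a family $\PP$. After splitting it into $O(1)$ parts, we may assume that the intervals $I$ lie in one class, and likewise the intervals $J$.

\subsection{Estimates common to all types}
For the cells of one scale, and any $g$,
\begin{equation}\label{onescale}
\sum_P1_{3R}|\Delta_{P,\nu}g|^2\lesssim\varpi*|g|^2,\qquad\text{where }\|\varpi\|_1\lesssim1 .
\end{equation}
For type I this is Lemma \ref{ptBessel} in each variable.

For types II and III, the rectangles $R^*$ of the cells have overlap $Z^{O(1)}$, and the boxes lie in the tubes. Apply Lemma \ref{ptBessel} in $y$ to the cells with a given $(\lambda,R,\omega_\nu)$. The result is a weighted average in $y$ of $|\Delta_{\alpha_\nu(\omega_\nu+\lambda y)}g(\cdot,y)|^2$, in which the values $y\notin J^*$ gain a factor $Z^{-\infty}$. By Lemma \ref{tubes}, for fixed $j_P$ and $(x,y)$, the intervals $\omega_\nu+\lambda y$ with $(x,y)\in R^*$ have bounded overlap. Lemma \ref{ptBessel} in $x$ now gives \eqref{onescale}.

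The same argument shows that, for any subfamily of type II or III,
\begin{equation}\label{rows}
\sum_P\|\Delta_{P,\nu}g\|_{L^2(3R)}^2\lesssim\int\!\!\sum_{\substack{(\lambda,R,\omega_\nu)\\ y\in J^*}}\!\!\|\Delta_{\alpha_\nu(\omega_\nu+\lambda y)}g(\cdot,y)\|_{L^2(3I)}^2\,dy+Z^{-\infty}\|g\|_2^2 .
\end{equation}
There is a symmetric estimate with $x$ and $y$ interchanged. In particular, for these two types,
\begin{equation}\label{oneline}
\sum_{P:\,j_P=j}\|\Delta_{P,\nu}g\|_{L^2(3R)}^2+\sum_{P:\,k_P=k}\|\Delta_{P,\nu}g\|_{L^2(3R)}^2\lesssim\|g\|_2^2 .
\end{equation}

Next we remove the remainders $r_\nu^{j,k}=f_\nu-\sum_{W\ni(j,k)}f_{\nu,W}$. Let $(j,k)$ be the scale of $P$. Then $|\lambda|2^{j+k}\le2$, $|\omega|\le2^{-j}$ and $|\upsilon|\le2^{-k}$. So on each dyadic $2^j\times2^k$ rectangle, the kernel of $\Delta_{P,\nu}$ is a plane wave times a function that is smooth at that scale. Expanding this function in an absolutely convergent Fourier series, we get $|\Delta_{P,\nu}g|\lesssim\mM U_{j,k}g$.

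By Proposition \ref{decomp}(iii), there is therefore a set $\Omega$ of measure $O(N^2\tau^{-2}X^{-1/2}\mu)=O(\tau^2\mu)$ outside which $|\Delta_{P,\nu}r_\nu^{j_P,k_P}|\le\tau/4$ for all $P$ and $\nu$. Let $F_{P,\nu}$ equal $|\Delta_{P,\nu}f_\nu|$ at the points outside $\Omega$ where this exceeds $\tau$, and let it vanish elsewhere. Put
$$b_\nu(P)=\|F_{P,\nu}\|_{L^2(3R)} .$$

We replace $|\Delta_{P,\nu}f_\nu|$ by $F_{P,\nu}$ in the definition of $\mI(P)$. By H\"older's inequality and \eqref{onescale}, this costs $O(\tau\mu+|\Omega|^{1/2}\mu^{1/2})$ for each scale, which is negligible.

Divide $R$ into translates $Q'$ of $Q$. By the Cauchy--Schwarz inequality, the part of $\mI(P)$ with $z\in Q'$ is at most $|Q|^{-1/2}\prod_\nu\|F_{P,\nu}\|_{L^2(3Q')}$. If this is not zero, then $4Q'$ meets $E'$. In that case $\|F_{P,\nu}\|_{L^2(3Q')}^2\lesssim\beta_\nu|Q|$ for each $\nu$. So, for every ordering $h,\nu,\nu'$ of the three indices,
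\begin{equation}\label{cellbound}
\mI(P)\lesssim\beta_h^{1/2}\,b_\nu(P)\,b_{\nu'}(P).
\end{equation}
We also note that
\begin{equation}\label{betas}
\beta_h|E_\nu||E_{\nu'}|\lesssim L\,\mE^2 .
\end{equation}

For type I we have in addition
\begin{equation}\label{cellboundI}
\mI(P)\le|R|^{-1/2}b_0(P)b_1(P)b_2(P).
\end{equation}
By \eqref{onescale}, the cells of type I with some $b_\nu(P)\le\tau|R|^{1/2}$ contribute negligibly. We delete them. Each $R$ then carries $O(\tau^{-2})$ cells. So for all three types, the family is finite and the rectangles $R^*$ have overlap $Z^{O(1)}$.

Call $W$ \emph{relevant} for $(P,\nu)$ if it contains the scale of $P$ and $\sup_{3R}|\Delta_{P,\nu}f_{\nu,W}|>1/Z$. At most $L$ sets $W$ contain a given scale. Hence
\begin{equation}\label{torelevant}
b_\nu(P)^2\lesssim L\sum_{W\text{ relevant}}\|\Delta_{P,\nu}f_{\nu,W}\|_{L^2(3R)}^2 .
\end{equation}

Call $W=V\times V'$ \emph{deep} for $P$ if $\max V\ge j_P+2000L$ and $\max V'\ge k_P+2000L$. This means that the chirps of $f_{\nu,W}$ are very long at the scale of $P$. If $W$ is relevant but not deep, then $j_P$ or $k_P$ is one of $O(L)$ values determined by $W$.

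\begin{lemma}\label{relevant}
Let $W$ be deep for $P$ and relevant for $(P,\nu)$. Then $P$ is not of type III, and some chirp $a$ of $f_{\nu,W}$ has $H_a\supset R^*$ and $\zeta_a^\lambda(z)\in3B_\nu$ for all $z\in R^*$.
\end{lemma}

\begin{proof}
Take $z\in3R$ with $|\Delta_{P,\nu}f_{\nu,W}(z)|>1/Z$. By Lemma \ref{generic}(i), the support of each chirp of $f_{\nu,W}$ either contains $R^*$ or misses it. Up to a total error $Z^{-\infty}$, only the former contribute. Each of them contributes, in modulus, at most $Z$ times
$$\Big|\int\Phi(w)\,e(\sigma tu+\zeta'\cdot w)\,dw\Big| .$$
Here $|\sigma|\approx|\lambda_a-\lambda|/(|\omega||\upsilon|)$, and $\pm\zeta'$ is the image of $\zeta_a^\lambda(z)$ under the affine map taking $B_\nu$ to $[-1,1]^2$.

Integrate first in $t$, or first in $u$. We see that the integral is $O(1/|\sigma|)$, and that it is $Z^{-\infty}$ unless $\|\zeta'\|_{0,0}\le1+L^4|\sigma|$. At most $Z$ chirps contribute. Hence one of them satisfies
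\begin{equation}\label{close}
|\sigma|\le Z^5,\qquad\|\zeta'\|_{0,0}\le1+L^4|\sigma| .
\end{equation}

Let $P$ be of type I, and suppose that $|\lambda_a|2^{j+k}\ge Z^{-9}$. Let $\lambda'$ be the chosen slope in the bin of $\lambda_a$. Then $|k(\lambda',j)-k|\le10L$, and $a$ is a guide of a block $(\lambda',j,R')$ with $R'\supset R$. On $R$ we have $\|\zeta_a-c_{B_1}\|_{j,k}\le Z^8$. So the function $\chi$ of this block equals $1$ at $c_{B_1}-\lambda'(y,x)$, and the first coefficient in \eqref{coeffs} vanishes on $R$. This is excluded by the definition of type I. Hence $|\lambda_a|2^{j+k}<Z^{-9}$. Since $D_1,D_2\le2Z$, the conclusion follows from \eqref{close}.

Let $P$ be of type II or III. In the norm of its block, $\zeta_a^\lambda(z)$ is within $Z^{40}$ of $c_{B_1}$. Apply Lemma \ref{generic}(ii) to a guide and to $a$, at the scale of the block. It shows that $\lambda_a$ is in the bin of $\lambda$. So $|\sigma|\lesssim Z^{-140}$, and on $R^*$ the function $\zeta_a^\lambda$ varies by $O(Z^{-70})$ side lengths of $B_\nu$. This settles type II.

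For type III, take any point of $R\setminus\mB$. It lies in a block $(\lambda,j,\cdot)$ and in a block $(\lambda,j+1,\cdot)$, and $a$ is a guide of both. Both functions $\chi$ equal $1$ at $c_{B_1}$. So the third coefficient in \eqref{coeffs} vanishes on $R\setminus\mB$, which is excluded.
\end{proof}

\subsection{The case of type III}
By Lemma \ref{relevant}, no relevant $W$ is deep. So \eqref{torelevant}, \eqref{oneline} and Proposition \ref{decomp}(ii) give, for every $\nu$,
$$\sum_Pb_\nu(P)^2\lesssim L^2\sum_W\|f_{\nu,W}\|_2^2\le L^3|E_\nu| .$$
Now apply \eqref{cellbound}, the Cauchy--Schwarz inequality and \eqref{betas}.

\subsection{The heavy index}
For the other types, such an estimate holds only for two of the three indices in each cell. Assume that the boxes are horizontally separated. We now choose the exceptional index $h(P)$.

Say that a chirp $a$ \emph{follows} $\omega_\nu$ if it is very long at the scale of $P$, if $H_a\supset R^*$, and if $\xi_a(y)-\lambda y\in10\omega_\nu$ for all $y\in J^*$. For a window $V'\ni k_P$, let $n_\nu(P,V')$ be the number of chirps that follow $\omega_\nu$ and have second window $V'$. Chirps of all three functions are counted.

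If some $n_\nu(P,V')$ is nonzero, let $V(P)$ be the longest window for which this happens. Let $h(P)$ maximize $n_\nu(P,V(P))$, and put $n(P)=\sum_\nu n_\nu(P,V(P))$, so that $1\le n(P)\le Z$.

If all the counts vanish and $P$ is of type II, choose $h(P)$ arbitrarily. If they vanish and $P$ is of type I, take $h(P)$ from Lemma \ref{heavy1D}, applied to the tri-tiles $(I,\omega_0,\omega_1,\omega_2)$ of all cells with the same $J$.

\begin{lemma}\label{heavy2D}
Fix $\nu$ and $y$. Consider the cells with $h(P)\ne\nu$ and $y\in J^*$ in one of the following two collections:
\begin{enumerate}[(a)]
\item the cells for which a given $W$ is deep, and relevant for $(P,\nu)$;
\item the cells of type I with a given value of $k_P$.
\end{enumerate}
Then each point $(x,\xi)$ lies in $I^*\times(\omega_\nu+\lambda y)$ for only $O(L^2)$ values of $j_P$.
\end{lemma}

\begin{proof}
In case (a), Lemma \ref{relevant} shows that $V(P)$ exists and contains the second window of $W$. In case (b), the cells without $V(P)$ are covered by Lemma \ref{heavy1D}, since only $21$ intervals $J$ occur; for the other cells, $V(P)$ contains $k_P$. In both cases there are at most $L$ possible windows $V(P)$. Fix one of them.

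Let $P,P'$ be two such cells over $(x,\xi)$ with $j_{P'}\ge j_P+30$. We claim that every chirp $a$ counted in $n(P')$ follows $\omega_\nu$. This gives $n(P')\le n_\nu(P,V(P))\le n(P)/2$, and the lemma follows.

All chirps with second window $V(P)$ have supports of the same height, and $j_P\le j_{P'}$. So $a$ is very long at the scale of $P$. Its support contains $(x,y)$, and therefore contains $R^*$, by Lemma \ref{generic}(i). Since $|\xi_a(y)-\xi|\le10^6|\omega'|$, we have $\xi_a(y)-\lambda y\in2\omega_\nu$.

It remains to see that this affine function of $y$ varies by at most $4|\omega|$ on $J^*$. In case (b) it varies by at most $10|\omega'|$, because $\lambda=0$ and $|J|=|J'|$. In case (a), let $a'$ be the chirp given by Lemma \ref{relevant} for $P$. Its variation is at most $3|\omega|$. By Lemma \ref{generic}(ii), $|\lambda_a-\lambda_{a'}|\le Z^{-700}2^{-j_P-k_P}$, so $|\lambda_a-\lambda_{a'}||J^*|\le|\omega|$.
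\end{proof}

\subsection{The case of type II}
Suppose first that the boxes are horizontally separated. Fix $\nu$ and $W$, and consider the cells with $h(P)\ne\nu$ for which $W$ is relevant.

For those with $W$ not deep, use \eqref{oneline}. For the others, use \eqref{rows}. On each row, Lemmas \ref{tubes} and \ref{heavy2D} show that the rectangles $I^*\times(\omega_\nu+\lambda y)$ have overlap $O(L^2)$, so Lemma \ref{Bessel} applies. In both cases the sum of $\|\Delta_{P,\nu}f_{\nu,W}\|_{L^2(3R)}^2$ is at most $L^{O(1)}\|f_{\nu,W}\|_2^2$. By \eqref{torelevant} and Proposition \ref{decomp}(ii),
$$\sum_{h(P)\ne\nu}b_\nu(P)^2\lesssim L^{O(1)}|E_\nu| .$$
Now apply \eqref{cellbound} with $h=h(P)$, the Cauchy--Schwarz inequality and \eqref{betas}.

All the properties used here are symmetric in the two variables. If the boxes are vertically separated, we interchange the variables, also in the definition of $h(P)$.

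\subsection{The case of type I}
Group the cells according to their horizontal tri-tile $\pi=(I,\omega_0,\omega_1,\omega_2)$. In each group, apply Lemma \ref{heavy1D} to the vertical tri-tiles $(J,\upsilon_0,\upsilon_1,\upsilon_2)$. This gives a second index $h'(P)$.

\begin{lemma}\label{BesselI}
Let $\PP'\subset\PP$ consist of cells with $h(P)\ne\nu$. Suppose that, for each $\pi$, the rectangles $J^*\times\upsilon_\nu$ of the cells of $\PP'$ in the group of $\pi$ have overlap $O(L)$. Then $\sum_{P\in\PP'}b_\nu(P)^2\lesssim L^{O(1)}|E_\nu|$.
\end{lemma}

\begin{proof}
Fix $W$. The cells for which $W$ is relevant split into $O(L)$ collections. In each collection either $W$ is deep, or $k_P$ is fixed, or $j_P$ is fixed. For one collection, let $Y_\pi$ be the union of the intervals $J^*$ in the group of $\pi$. Apply Lemma \ref{Bessel} in the variable $y$ to $1_{Y_\pi}\Delta_{\alpha_\nu\omega_\nu}f_{\nu,W}$, where $\Delta_{\alpha_\nu\omega_\nu}$ acts in $x$. This gives
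$$\sum_P\|\Delta_{P,\nu}f_{\nu,W}\|_{L^2(3R)}^2\lesssim L^2\sum_\pi\|\Delta_{\alpha_\nu\omega_\nu}f_{\nu,W}\|_{L^2(3I\times Y_\pi)}^2+Z^{-\infty}\|f_{\nu,W}\|_2^2 .$$

For each $y$, the rectangles $I^*\times\omega_\nu$ with $y\in Y_\pi$ have overlap $O(L^2)$. This follows from Lemma \ref{heavy2D} for the first two kinds of collection, and it is clear for the third. By Lemma \ref{Bessel} in the variable $x$, the right side is at most $L^{O(1)}\|f_{\nu,W}\|_2^2$. We conclude by \eqref{torelevant} and Proposition \ref{decomp}(ii).
\end{proof}

We may assume that $h=h(P)$ and $h'=h'(P)$ are constant. If $h=h'$, then Lemma \ref{BesselI} applies to both remaining indices, and \eqref{cellbound} and \eqref{betas} finish the proof.

Let $h\ne h'$, and let $\nu$ be the third index. Lemma \ref{BesselI} applies to $\nu$. By \eqref{cellboundI}, the Cauchy--Schwarz inequality and \eqref{betas}, it suffices to show that
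\begin{equation}\label{mixed}
\sum_P|R|^{-1}b_{h'}(P)^2\,b_h(P)^2\lesssim L^{O(1)}\beta_h|E_{h'}| .
\end{equation}
We may restrict to the cells with $b_{h'}(P)\approx\sigma|R|^{1/2}$, since only $O(L)$ dyadic values of $\sigma$ occur.

In each group, select one cell for each maximal interval $J^*$. The selected intervals $J^*$ in a group are disjoint. So Lemma \ref{BesselI}, with the index $h'$, gives
$$\sigma^2\sum_{P_0\text{ selected}}|R_0|\lesssim L^{O(1)}|E_{h'}| .$$
Fix a selected cell $P_0$, and consider the cells in its group with $J^*\subset J_0^*$. Since $h\ne h'$, their rectangles $J^*\times\upsilon_h$ have overlap $O(L)$. By Lemma \ref{Bessel} in $y$,
$$\sum b_h(P)^2\lesssim L^2\|f_h\|_{L^2(R_0^*)}^2+Z^{-\infty}|R_0|\lesssim L^2\beta_h|R_0| .$$
The last step uses that $R_0^*$ meets $E'$, which holds because $b_{\nu^*}(P_0)\ne0$. The last two displays give \eqref{mixed}. This completes the proof of Proposition \ref{cells}. \qed

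\section{Necessity and examples}\label{last}

\begin{proof}[Proof of Theorem \ref{main}]
The hypotheses imply $K\in L^1$. Let $Q$ be a large square, and put $f=1_Q\,e(\lambda xy/2-\zeta\cdot z)$ and $g=1_Q\,e(\lambda xy/2)$. Then
$$|T_m(f,g)(z)|=\Big|\int K(w)e(\lambda tu+\zeta\cdot w)1_Q(z-w)1_Q(z+w)\,dw\Big| .$$
Since $\|f\|_p\|g\|_q=|Q|^{1/r}$, letting $Q$ grow gives the lower bound in \eqref{mainest}.

For the upper bound let $\mA_s[m]=1$, and let $K_{jk}$ have Fourier transform $m_{jk}$. By Proposition \ref{kernelprop}, it suffices to show that $\Theta\lesssim\mC[m]+1$. We may take $\lambda\ne0$. A Gaussian is an average of characters, so
$$\Big|\sum_{j,k}\int K_{jk}(w)\,e^{-\pi4^{-l}t^2}e(\lambda tu)\,dw\Big|\le\mC[m] .$$
We replace the Gaussian by $1$ when $j\le l$, and by $0$ when $j>l$. Put $\sigma=|\lambda|2^{j+k}$. By Lemma \ref{chirpdecay}, the error in the term $(j,k)$ is
$$O\big(2^{-\delta|j-l|/2}\min\{\sigma,\sigma^{-1}\}^{\delta/2}\big).$$
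The sum of these errors over $j$ and $k$ is $O(1)$.
\end{proof}

Suppose that $\kappa_{jk}=c_{jk}\kappa$, with one normalized $\kappa$ and with $|c_{jk}|\le1$. Then $\int K_{jk}e(\lambda tu)$ is $c_{jk}$ times a function of $2^{j+k}\lambda$. By Lemma \ref{chirpdecay} and Proposition \ref{kernelprop},
\begin{equation}\label{coefficients}
\|T_{\wh K}\|_{L^p\times L^q\to L^r}\lesssim(\log N)^{c_0}\Big(1+\max_{n,l}\Big|\sum_{j\le l}c_{j,n-j}\Big|\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{second}]
In case (a), the bound for $m^{(N)}$ follows from Theorem \ref{main}. In case (b), each $K_{jk}$ is odd and $e(\lambda tu)$ is even, so $\Theta=0$. In case (c), use \eqref{coefficients} with $c_{jk}=2^{-i(aj+bk)}$. The sums there are geometric, with ratio $2^{i(b-a)}$, and are bounded unless this ratio equals $1$.

If the ratio equals $1$, put $\theta(\lambda)=\int\kappa\,e(\lambda tu)$, where $\wh\kappa=m\,\vartheta\otimes\vartheta$. Here $\kappa=\kappa_1\otimes\kappa_2$, with $\wh\kappa_1=|\xi|^{ia}\vartheta$ and $\wh\kappa_2=|\eta|^{ib}\vartheta$. Up to an error $O(1)$, the sums defining $\Theta$ are then at most $2N+1$ times the modulus of
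$$\sum_n2^{-ibn}\theta(2^n\lambda)=|\lambda|^{ib}\int\kappa_1(t)|t|^{ib}\,dt=C_b|\lambda|^{ib}\int_0^\infty\vartheta(\xi)\xi^{i(a-b)}\frac{d\xi}\xi .$$
Indeed, the number of terms with $j+k=n$ changes by at most one when $n$ does, and $\theta$ decays as in Lemma \ref{chirpdecay}. The function $\xi^{i(a-b)}$ is invariant under $\xi\mapsto2\xi$, and $\sum_j\vartheta(2^j\xi)=1$. So the last integral equals $\int_1^2\xi^{i(a-b)}d\xi/\xi$, which is zero because $a\ne b$. Hence $\Theta\lesssim1$ in this case too.

Finally, let $w_N=\log^{-c_0-1}(2+N)$. Then $\wt m=\sum_{N\ge0}(w_N-w_{N+1})m^{(N)}$, with bounded pointwise convergence. Since $\sum_N(w_N-w_{N+1})\log^{c_0}(2+N)<\infty$, the operator $T_{\wt m}$ is bounded.
\end{proof}

\begin{remark}
Estimate \eqref{coefficients} locates the divergence in Theorem B: it requires many scales with the same product $2^j2^k$ and with coherent signs. If the support of $c_{jk}$ meets each line $j+k=n$ a bounded number of times, the norm is polylogarithmic in $N$, whatever the signs. If the $c_{jk}$ are independent random signs, Hoeffding's inequality gives the bound $N^{1/2}(\log N)^{c_0+1}$ with probability tending to one.
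\end{remark}

\end{document}
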